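\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\M{\mathbf{M}}
\def\T{\mathbf{T}}
\def\bx{\bar{x}}
\def\bz{\bar{z}}
\def\phi{\varphi}

\begin{document}
\title{A short construction of limit modelings of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kardo\v s, Kr\'al', Liebenau and Mach proved that a first order convergent sequence of matroids has a limit modeling
whenever the matroids have bounded branch-depth and are representable over a fixed finite field.
We give a short self-contained proof.
A dimension count in the row space turns each matroid into a colored tree,
and the limit is built directly from the types of the vertices of these trees.
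No earlier existence theorem for modelings is used.
\end{abstract}

\section{Introduction}

Theories of limits were first developed separately for dense graphs and for graphs with bounded degrees;
both are treated in the monograph of Lov\'asz~\cite{Lov}.
Ne\v set\v ril and Ossona de Mendez~\cite{NO} brought them together through {\em first order convergence},
which requires that, for each first order formula, the probability that random elements satisfy it has a limit.
A {\em limit modeling} is a single structure on a probability space that attains all these limits.
Such a structure need not exist.
Ne\v set\v ril and Ossona de Mendez constructed one for colored forests of bounded depth, and they deduced the following.

\begin{theorem}[\cite{NO}]
\label{thm-treedepth}
If the graphs in a first order convergent sequence have bounded tree-depth, then the sequence has a limit modeling.
\end{theorem}

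Kardo\v s, Kr\'al', Liebenau and Mach~\cite{KKLM} carried this theory over to matroids.
They introduced branch-depth as a matroid analogue of tree-depth and proved the next theorem.
They also showed that it fails if either the bound on the branch-depth or the representability is omitted.

\begin{theorem}[\cite{KKLM}]
\label{thm-main}
Let $\F$ be a finite field and $d$ a non-negative integer.
If $(M_n)_{n\in\N}$ is a first order convergent sequence of $\F$-representable matroids with branch-depth at most $d$,
then it has a limit matroid modeling.
\end{theorem}

The proof in~\cite{KKLM} has two substantial ingredients.
The first is an encoding of the matroids by forests of depth at most $4^d$,
which comes from the analysis of an approximation algorithm for branch-depth.
The second is the theorem on forests from~\cite{NO}.
Both now have alternatives.
Chan, Cooper, Kouteck\'y, Kr\'al' and Pek\'arkov\'a~\cite{CCKKP} obtained an encoding of optimal depth
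by repeatedly rearranging the branches of a decomposition.
The theorem on forests has been extended to all trees~\cite{NOtrees}, to plane trees~\cite{Gaj} and to graphs with bounded tree-width~\cite{GKM},
and Braunfeld, Ne\v set\v ril and Ossona de Mendez~\cite{BNO} extended it to monadically stable classes using saturated models and forking.
All these constructions of modelings contain a decomposition step,
which isolates countably many vertices that separate the rest of the structure into pieces of measure zero.
It appears as a comb structure in~\cite{NO,NOtrees}, as a null-partition in~\cite{Gaj,GKM}, and as the choice of a countable submodel in~\cite{BNO}.

We prove Theorem~\ref{thm-main} from the definitions. Two observations make the proof short.
\begin{itemize}
\item The definition of branch-depth says that many vectors of the row space are supported on each subtree of a decomposition.
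      A greedy choice of such vectors gives the encoding (Lemma~\ref{lm-encode}).
\item The decomposition step can be avoided.
      We label each vertex by the binary digits of the total weight of the vertices listed before it (Lemma~\ref{lm-labels}).
      A few digits then decide, with a uniformly small error, whether two random elements share an ancestor.
      As a result, the measure of the modeling is just a weak limit of distributions of types.
\end{itemize}
The limit is given by explicit vectors over $\F$, so no matroid axioms have to be verified.
The analytic tools are weak compactness of probability measures and dominated convergence.

Several ideas are taken from earlier work.
The plan of encoding matroids by colored trees is that of~\cite{KKLM}.
Lemma~\ref{lm-encode} is a form of~\cite[Theorem~13]{CCKKP} with a different proof;
see also~\cite{GPP} for an encoding of matrices by trees.
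Lemma~\ref{lm-profile} is a standard Ehrenfeucht--Fra\"\i ss\'e argument.
Building a tree from types and their multiplicities goes back to~\cite{NO} and is also done in~\cite{NOtrees,Gaj}.
The principle that the types of single elements should determine the type of a random tuple is central to~\cite{BNO}.
Our labels are a deterministic relative of the random labels that break symmetries in Bernoulli graphings~\cite[Chapter~18]{Lov}.

\section{Notation}

We write $\N$ for the set of positive integers.
In a rooted tree, the {\em depth} of a vertex is the number of edges on its path to the root,
and the depth of the tree is the largest depth of a vertex.

\subsection{Finite and infinite matroids}

Our matroid terminology follows Oxley~\cite{Oxl}; the rank function is denoted by $r$, and ground sets are non-empty.
A family $(w_e)_{e\in E}$ of vectors over a field $\F$ defines a matroid on $E$,
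in which $X\subseteq E$ is independent if the family $(w_e)_{e\in X}$ is linearly independent.
Such matroids are {\em $\F$-representable}.
The matroid defined by the columns of a matrix depends only on the row space of the matrix.

The set $E$ is allowed to be infinite.
Since linear dependence is always witnessed by finitely many vectors, the resulting matroid is finitary.
In particular, it is an {\em infinite matroid} in the sense of Bruhn et al.~\cite{BDKPW},
a notion that includes all finitary matroids, finite or not.

\subsection{First order convergence}

Formulas about matroids use equality and, for each $k\in\N$, a $k$-ary relation $I_k$ that expresses the independence of its arguments.
A {\em matroid modeling} is an infinite matroid $\M$ whose ground set is a standard Borel space with a probability measure $\nu$,
such that every first order formula $\phi$ with $k$ free variables defines a Borel set of $k$-tuples.
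The $\nu^k$-measure of this set is the {\em Stone pairing} $\langle\phi,\M\rangle$;
for a sentence, the pairing is $1$ if the sentence holds and $0$ otherwise.
Finite matroids carry the uniform measure.

A sequence $(M_n)_{n\in\N}$ of finite matroids is {\em first order convergent} if $\langle\phi,M_n\rangle$ converges for each $\phi$.
A matroid modeling $\M$ is its {\em limit} if
$$\langle\phi,\M\rangle=\lim_{n\to\infty}\langle\phi,M_n\rangle\qquad\mbox{for each $\phi$.}$$

We use that every sequence $(\mu_n)_{n\in\N}$ of Borel probability measures on a compact metrizable space
has a subsequence that converges weakly to a Borel probability measure $\mu$~\cite[Section~17.E]{Kec}.
Along this subsequence, $\mu_n(C)\to\mu(C)$ for every clopen set $C$.

\section{Matroid branch-depth}
\label{sect-depth}

In this section, we recall the definition of branch-depth from~\cite{KKLM} and use it to encode matroids by trees.
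The parameter is now also called contraction$^*$-depth, to distinguish it from the branch-depth of~\cite{DKO}.

\begin{definition}
\label{def-depth}
A {\em depth-decomposition} of a finite matroid $M$ with ground set $E$ consists of a rooted tree $D$ with $r(M)$ edges
and a map $f:E\to V(D)$ such that, for each $X\subseteq E$,
the paths from the root to the vertices of $f(X)$ together contain at least $r(X)$ edges.
The {\em branch-depth} of $M$ is the least possible depth of such a tree $D$.
\end{definition}

Fix a finite field $\F$ and $h\in\N$.
A {\em colored tree} is a finite or infinite rooted tree $T$ of depth at most $h$
in which each vertex $v$ has a color $c(v)=(c_1(v),\ldots,c_h(v))\in\F^h$.
The vertices of depth exactly $h$ are its {\em points}.
For a point $x$, we write $x^0,x^1,\ldots,x^h=x$ for the path from the root to $x$, and we call these vertices the {\em ancestors} of $x$.
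In the vector space over $\F$ with a basis $(b_v)_{v\in V(T)}$, set
\begin{equation}
\label{eq-vector}
w_x=\sum_{j=1}^h c_j(x)\,b_{x^j}.
\end{equation}
The matroid that these vectors define on the points of $T$ is denoted by $M(T)$.

\begin{lemma}
\label{lm-encode}
Every finite $\F$-representable matroid $M$ with branch-depth less than $h$ is isomorphic to $M(T)$ for a finite colored tree $T$.
\end{lemma}

\begin{proof}
Let $(D,f)$ be a depth-decomposition of depth less than $h$,
and let $R\subseteq\F^E$ be the row space of a matrix representing $M$.
For a non-root vertex $v$, let $D_v$ consist of $v$ and its descendants, let $E_v=f^{-1}(D_v)$,
and let $R_v$ be the space of vectors of $R$ that vanish outside $E_v$.
The paths from the root to $f(E\setminus E_v)$ miss the $|D_v|$ edges that join the vertices of $D_v$ to their parents.
Since $R_v$ is the kernel of the restriction of $R$ to $E\setminus E_v$, we get
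$$\dim R_v=r(M)-r(E\setminus E_v)\ge |D_v|.$$
So, working from the leaves upwards, we can choose $g_v\in R_v$ outside the span of the $|D_v|-1$ vectors $g_u$ with $u\in D_v\setminus\{v\}$.

The chosen vectors are linearly independent.
Indeed, suppose that $\sum_u\alpha_ug_u=0$, and let $v$ be a vertex of least depth with $\alpha_v\ne 0$.
If $u\notin D_v$ and $\alpha_u\ne 0$, then $E_u$ is disjoint from $E_v$.
Hence $\sum_{u\in D_v}\alpha_ug_u$ vanishes on $E_v$.
It also vanishes outside $E_v$, which contradicts the choice of $g_v$.

As there are $r(M)$ vectors $g_v$, they form a basis of $R$, and the matrix with these rows represents $M$.
The column of an element $e$ can be non-zero only in rows that lie on the path from the root to $f(e)$.
For each $e\in E$, attach to $f(e)$ a new path ending in a point $x$, that is, at depth $h$.
Set $c_j(x)=g_{x^j}(e)$ if $x^j\in V(D)$ and $c_j(x)=0$ otherwise, and color the other vertices arbitrarily.
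Then $w_x$ is the column of $e$ padded with zeros.
\end{proof}

\section{Limits of representable matroids}
\label{sect-limits}

We now turn to the limit.
Throughout this section, a {\em tree} is a colored tree in which each vertex also has a {\em label} in $\{0,1\}^{\N}$.
The labels have no effect on the matroid $M(T)$.

\subsection{Types and labels}

Let $m\in\N$. The {\em $m$-type} $\tau_m(v)$ of a vertex $v$ is defined recursively, starting at depth $h$. It records
\begin{itemize}
\item the depth of $v$, the color of $v$, and the first $m$ digits of the label of $v$, and
\item for each $m$-type $\sigma$ of depth one greater, the minimum of $m$ and the number of children of $v$ with $m$-type $\sigma$.
\end{itemize}
If $\pi=\tau_m(v)$, we write $\pi(\sigma)$ for this minimum, and we set $\pi(\sigma)=0$ for $m$-types $\sigma$ of other depths.
Induction starting at depth $h$ shows that the set $\Sigma_m$ of $m$-types is finite
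and that $\tau_p(v)$ determines $\tau_m(v)$ whenever $p\ge m$.

Let $\bx=(x_1,\ldots,x_k)$, $k\ge 0$, be a tuple of points of a tree $T$.
Its {\em $m$-profile} consists of the $m$-type of the root, the $m$-types of the ancestors $x_a^j$ indexed by $(a,j)$,
and the set of triples $(a,b,j)$ such that $x_a^j=x_b^j$.
For given $k$ and $m$, there are finitely many $m$-profiles.

\begin{lemma}
\label{lm-profile}
Let $\phi$ be a formula with $k$ free variables and quantifier depth $q$, and let $m\in\N$ be at least $k+q$.
If tuples $\bx$ and $\bz$ of $k$ points of trees $T$ and $T'$ have the same $m$-profile,
then $M(T)\models\phi(\bx)$ if and only if $M(T')\models\phi(\bz)$.
\end{lemma}

\begin{proof}
Let $U$ be the subtree of $T$ formed by the root and the ancestors of the points of $\bx$, and define $U'$ from $\bz$ in the same way.
The map $x_a^j\mapsto z_a^j$, with the root sent to the root, is an isomorphism from $U$ to $U'$ that preserves $m$-types.
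By~\eqref{eq-vector}, the two tuples satisfy the same atomic formulas.
By induction on $\phi$ and by symmetry, it is enough to show the following:
if $k<m$ and $y$ is a point of $T$, then $T'$ has a point $y'$ such that $(\bx,y)$ and $(\bz,y')$ have the same $m$-profile.

Let $y^j$ be the deepest ancestor of $y$ in $U$, and let $v_j$ be its image in $U'$.
If $j=h$, take $y'=v_h$.
Otherwise, let $\sigma=\tau_m(y^{j+1})$, and let $i\le k$ be the number of children of $y^j$ in $U$ with $m$-type $\sigma$.
In $T$, there are at least $i+1$ such children, and $i+1\le m$.
So $v_j$ also has at least $i+1$ children with $m$-type $\sigma$, and one of them, say $v_{j+1}$, is outside $U'$.
For $l=j+1,\ldots,h-1$, the equality $\tau_m(v_l)=\tau_m(y^l)$ provides a child $v_{l+1}$ of $v_l$ with $\tau_m(v_{l+1})=\tau_m(y^{l+1})$.
Take $y'=v_h$.
\end{proof}

The triples in a profile are the only information that involves more than one point.
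The labels allow us to recover them, approximately, from the types.

\begin{lemma}
\label{lm-labels}
Every finite colored tree with at least one point can be labeled so that the following holds for all $j\le h$ and $p\in\N$.
If $x$ and $y$ are independent uniformly random points,
then the probability that $x^j$ and $y^j$ are distinct and have the same $p$-type is at most $2^{1-p}$.
\end{lemma}

\begin{proof}
Order the vertices of each depth $j$ linearly.
For such a vertex $v$, let $\lambda(v)\in[0,1]$ be the fraction of points $x$ with $x^j<v$,
and label $v$ by the digits of a binary expansion $0.\delta_1\delta_2\ldots$ of $\lambda(v)$.
Fix $y$, and let $u$ be the first vertex with the same $p$-type as $y^j$.
If $x^j<y^j$ and these two vertices have the same $p$-type, then $u\le x^j<y^j$.
The latter event has probability $\lambda(y^j)-\lambda(u)$,
which is at most $2^{-p}$ because the labels of $u$ and $y^j$ share their first $p$ digits.
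The case $y^j<x^j$ is symmetric.
\end{proof}

\subsection{The limit tree}

The {\em type} of a vertex $v$ is the sequence $\tau(v)=(\tau_m(v))_{m\in\N}$.
It lies in the compact metrizable space $\prod_m\Sigma_m$.
Let $S$ be the closure of the set of types of vertices of finite trees.
Any finitely many coordinates $s_m$ of an element $s\in S$ agree with those of the type of some vertex of a finite tree.
In particular, $s$ specifies a depth, a color and a label, and $s_p$ determines $s_m$ for $p\ge m$.

A pair $(t,i)\in S\times\N$ is a {\em successor} of $s\in S$ if
$$s_p(t_p)\ge i\qquad\mbox{for every $p\ge i$.}$$
Informally, $(t,i)$ is the $i$-th child of type $t$.
Note that the depth of $t$ is then one greater than that of $s$.

For $\rho\in S$ of depth zero, we define a tree $\T_\rho$. Its vertices are the sequences
$$\big((s^1,i_1),\ldots,(s^j,i_j)\big),\qquad 0\le j\le h,$$
in which each $(s^l,i_l)$ is a successor of $s^{l-1}$, where $s^0=\rho$.
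The root is the empty sequence, and the parent of any other vertex is obtained by deleting the last pair.
We say that the displayed vertex {\em ends in} $s^j$, and we give it the color and the label specified by $s^j$.

\begin{lemma}
\label{lm-limit}
A vertex of $\T_\rho$ that ends in $s$ has type $s$.
\end{lemma}

\begin{proof}
We use induction starting at depth $h$.
The depth, the color and the label are correct by construction.
The children of the vertex correspond to the successors $(t,i)$ of $s$, and the child given by $(t,i)$ has type $t$ by induction.
So it suffices to show, for $\sigma\in\Sigma_m$ and $1\le k\le m$, that
$s_m(\sigma)\ge k$ if and only if $s$ has at least $k$ successors $(t,i)$ with $t_m=\sigma$.
Let $v_1,v_2,\ldots$ be vertices of finite trees whose types converge to $s$.

Suppose that $s_m(\sigma)\ge k$.
For large $n$, choose $k$ distinct children of $v_n$ with $m$-type $\sigma$.
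Along a subsequence, their types converge to elements $t^1,\ldots,t^k$ of $S$, each with $m$-th coordinate $\sigma$.
Suppose that $t$ occurs $l$ times in this list.
For each $p$, some $v_n$ has $p$-type $s_p$ and at least $l$ children with $p$-type $t_p$, so $s_p(t_p)\ge\min\{p,l\}$.
Hence $(t,1),\ldots,(t,l)$ are successors of $s$, and we obtain $k$ successors in total.

Conversely, consider $k$ distinct successors $(t,i)$ of $s$ with $t_m=\sigma$.
Choose $p\ge m$ that exceeds all their indices $i$ and is so large that different elements $t$ among them have different coordinates $t_p$.
Choose $n$ with $\tau_p(v_n)=s_p$.
If $t$ occurs in $l$ of the $k$ pairs, then one of these pairs has $i\ge l$, so $v_n$ has at least $l$ children with $p$-type $t_p$.
All of them have $m$-type $\sigma$.
Summing over $t$, we find at least $k$ children of $v_n$ with $m$-type $\sigma$, and thus $s_m(\sigma)\ge k$.
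\end{proof}

\subsection{The limit modeling}

It remains to put a measure on the points of the limit tree and to compare the Stone pairings.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Set $h=d+1$.
By Lemma~\ref{lm-encode}, we may assume that $M_n=M(T_n)$ for finite trees $T_n$, which we label as in Lemma~\ref{lm-labels}.
The {\em code} of a point $x$ is the tuple $(\tau(x^0),\ldots,\tau(x^h))$.
Let $\mu_n$ be the distribution on $S^{h+1}$ of the code of a uniformly random point of $T_n$.
Passing to a subsequence does not change the limits of the Stone pairings.
So we may assume that the types of the roots converge to some $\rho\in S$ and that the measures $\mu_n$ converge weakly to some $\mu$.

Let $\M=M(\T_\rho)$. It is defined by vectors, so it is an infinite matroid.
Its ground set is a closed subset of $(S\times\N)^h$, and hence a standard Borel space.

\medskip\noindent{\em The measure.}
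Let $P$ be the set of tuples $(s^0,\ldots,s^h)\in S^{h+1}$ such that $s^0=\rho$ and $(s^j,1)$ is a successor of $s^{j-1}$ for $j=1,\ldots,h$.
This set is given by the countably many clopen conditions
$$s^0_p=\rho_p\qquad\mbox{and}\qquad s^{j-1}_p(s^j_p)\ge 1\qquad (p\in\N,\ 1\le j\le h).$$
Each of them holds for all codes of points of $T_n$ once $n$ is large, so $\mu(P)=1$.
A tuple in $P$ yields the point $((s^1,1),\ldots,(s^h,1))$ of $\T_\rho$, which we call {\em principal};
by Lemma~\ref{lm-limit}, the tuple is the code of this point.
We equip $\M$ with the image $\nu$ of $\mu$ under this continuous map.
Thus a $\nu$-random point is almost surely principal, and its code has distribution $\mu$.

\medskip\noindent{\em Measurability.}
Fix a formula $\phi$ with $k$ free variables, and fix $m$ as in Lemma~\ref{lm-profile}.
By that lemma, there is a set $\Phi$ of $m$-profiles such that, in every tree,
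a tuple of points satisfies $\phi$ exactly when its $m$-profile is in $\Phi$.
In $\T_\rho$, the $m$-type of $x^j$ depends continuously on $x$ by Lemma~\ref{lm-limit}, and the condition $x^j=y^j$ is closed.
So the tuples with any given $m$-profile form a Borel set, and $\phi$ defines a finite union of such sets.
Hence $\M$ is a matroid modeling.

\medskip\noindent{\em The Stone pairings.}
If $k=0$, then the $m$-profile is just the $m$-type of the root.
This is $\rho_m$ both in $\T_\rho$ and in $T_n$ for large $n$, so $\langle\phi,M_n\rangle=\langle\phi,\M\rangle$ for large $n$.

Assume that $k\ge 1$.
For $p\in\N$, the {\em $p$-estimate} of the $m$-profile of $\bx$ has the same $m$-types as the profile,
but it contains the triple $(a,b,j)$ if and only if $\tau_p(x_a^l)=\tau_p(x_b^l)$ for all $l\le j$.
It can be read from the codes of $x_1,\ldots,x_k$, and it depends only on the $m$-th and $p$-th coordinates of the types in them.
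Let $C_p$ be the set of $k$-tuples of elements of $S^{h+1}$ for which the $p$-estimate belongs to $\Phi$.
This set is a finite disjoint union of products of clopen sets, so
\begin{equation}
\label{eq-weak}
\lim_{n\to\infty}\mu_n^k(C_p)=\mu^k(C_p).
\end{equation}

In $T_n$, the estimate can be wrong only if, for some $a<b$ and $1\le j\le h$,
the vertices $x_a^j$ and $x_b^j$ are distinct and have the same $p$-type.
Lemma~\ref{lm-labels} therefore gives, for all $n$ and $p$,
\begin{equation}
\label{eq-finite}
\left|\langle\phi,M_n\rangle-\mu_n^k(C_p)\right|\le k^2h\,2^{-p}.
\end{equation}

In $\T_\rho$, principal points $x$ and $y$ satisfy $x^j=y^j$ if and only if $\tau(x^l)=\tau(y^l)$ for all $l\le j$.
Distinct types differ in all sufficiently large coordinates.
So, for every tuple of principal points, the $p$-estimate is correct for all large $p$.
By dominated convergence,
\begin{equation}
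\label{eq-infinite}
\lim_{p\to\infty}\mu^k(C_p)=\langle\phi,\M\rangle.
\end{equation}
Letting first $n$ and then $p$ tend to infinity in~\eqref{eq-finite}, and using~\eqref{eq-weak} and~\eqref{eq-infinite},
we obtain $\lim_{n\to\infty}\langle\phi,M_n\rangle=\langle\phi,\M\rangle$.
\end{proof}

\section{Concluding remarks}

The finiteness of $\F$ is used only to have finitely many colors.
Apart from the encoding, the logical part of the proof uses one fact about matroids,
namely that atomic formulas are decided by the colors of points and by the coincidences among their ancestors.
Consequently, the same argument proves Theorem~\ref{thm-treedepth}.
Given a rooted tree that witnesses the tree-depth of a graph, attach to each vertex $v$ a path ending in a point,
and let the color of this point record the depth of $v$ and the depths of the ancestors adjacent to $v$.

The modelings of trees and graphs constructed in~\cite{NOtrees,Gaj,GKM} additionally satisfy the strong finitary mass transport principle.
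No such principle is a part of Theorem~\ref{thm-main},
and we do not claim one for our modeling, whose measure is concentrated on the principal points.

\end{document}
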